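\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label={\upshape(\roman*)}}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\D}{\mathcal D}
\newcommand{\CB}{\mathcal B}
\newcommand{\CF}{\mathcal F}
\newcommand{\CI}{\mathcal I}
\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\BPS}{\mathcal{BPS}}
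\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\pH}{{}^{\mathrm p}\mathcal H}
\newcommand{\oo}{\mathfrak o}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathbb L}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\HH}{\mathrm H}
\newcommand{\DR}{\mathrm{DR}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Dbc}{\mathsf{D^b_c}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ssupp}{SS}

\title{Dimensional reduction along Lagrangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Kinjo's multiplicative dimensional reduction theorem from loop stacks to arbitrary oriented $(-1)$-shifted symplectic stacks with good moduli spaces. Near any closed Lagrangian which admits a $0$-shifted symplectic structure, the zeroth BPS sheaf of the ambient stack is that of the Lagrangian, taken with the induced orientation. In positive central rank, for a Lagrangian moving in a family, the two BPS sheaves differ by the vanishing cohomology of a function on the base of the family. We deduce Kinjo's conjectural dimensional reduction for Seifert-fibred $3$-manifolds, and a Noether--Lefschetz formula for the BPS sheaves of K3-fibred Calabi--Yau threefolds which allows strictly semistable sheaves.
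\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

An oriented $(-1)$-shifted symplectic stack $\X$ carries the Donaldson--Thomas (DT) perverse sheaf $\varphi_\X$ of \cite{BBBBJ}. If $p\colon\X\to X$ is a good moduli space, the \emph{BPS sheaves} of \cite[\S7]{BDIKP} are
\[
 \BPS^{(c)}_X\coloneqq\pH^c(p_*\varphi_\X).
\]
The relevant value of $c$ is the central rank. It is $0$ for local systems with a semisimple structure group, and typically $1$ for coherent sheaves. A $0$-shifted symplectic stack $\Y$ with good moduli space $Y$ also has BPS sheaves. They are obtained from those of $\hat\Y=\mathrm T^*[-1]\Y$ by restriction to the zero section.

Let $\mathrm LY$ and $\mathrm L_{\tor}Y$ be the good moduli spaces of the loop stack $\CL\Y$ and of the stack $\CL_{\tor}\Y$ of loops of finite order. Kinjo's \emph{multiplicative dimensional reduction theorem} \cite[Theorem 1.2]{Kin25} is an isomorphism
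\begin{equation}\label{eq-kinjo}
 \BPS^{(0)}_{\mathrm LY}\cong\bar\iota_*\BPS^{(0)}_{\mathrm L_{\tor}Y}.
\end{equation}
Kaubrys \cite{Kau} obtained related results for certain $2$-Calabi--Yau categories by means of an exponential map. Both proofs use that $\CL\Y$ is locally isomorphic to $\hat\Y$ near the constant loops.

A reduction from three dimensions to two is also expected in situations where there is no such local isomorphism. Let $M$ be a circle bundle of non-zero degree over a surface $\Sigma$ of genus $g$, and let $\X$ and $\Y$ be the stacks of $G$-local systems on $M$ and $\Sigma$. At the trivial local system, $\X$ has tangent space $\mathfrak g^{2g}$, whereas $\hat\Y$ has tangent space $\mathfrak g^{2g+1}$. An analogue of \eqref{eq-kinjo} is nevertheless conjectured in \cite[Conjecture 6.4]{Kin25}. Similarly, a sheaf on a fibre of a K3-fibred Calabi--Yau threefold usually cannot move to the neighbouring fibres, although it always can in the model $\hat\Y$. In all these examples, including \eqref{eq-kinjo}, the two-dimensional moduli stack is Lagrangian in the three-dimensional one.

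\begin{question}\label{question}
Let $\Y\to\X$ be a Lagrangian closed immersion into an oriented $(-1)$-shifted symplectic stack, and suppose that $\Y$ is $0$-shifted symplectic. Can the BPS sheaf of $\X$ along $\Y$ be computed from that of $\Y$?
\end{question}

\subsection{Main result}

Let $\X$ be an oriented $(-1)$-shifted symplectic stack with a good moduli space $X$. A \emph{closed Lagrangian} is a closed immersion $\iota\colon\Y\to\X$ with a Lagrangian structure. It induces a closed immersion $\bar\iota\colon Y\to X$ of good moduli spaces and an isomorphism $\iota^*K_\X\cong K_\Y^{\otimes2}$. Let $\oo$ be the $\mu_2$-torsor on $\Y$ of square roots $\iota^*K_\X^{1/2}\cong K_\Y$ of this isomorphism. A subscript $\oo$ on a BPS sheaf indicates that the standard orientation of $\hat\Y$ has been twisted by $\oo$.

For $c=0$ we answer Question~\ref{question} with no further hypothesis.

\begin{theorem}\label{thm-A}
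Let $\iota\colon\Y\to\X$ be a closed Lagrangian such that $\Y$ admits a $0$-shifted symplectic structure. On an open neighbourhood of $Y$ in $X$ there is a natural isomorphism
\[
 \BPS^{(0)}_X\cong\bar\iota_*\BPS^{(0)}_{Y,\oo}.
\]
\end{theorem}

No compatibility between the symplectic structure of $\Y$ and the Lagrangian structure is required. The support of $\varphi_\X$ is in general larger than $\Y$ in every neighbourhood of $\Y$, so the theorem includes a statement about supports.

In central rank $c$ one expects $c$ directions in which to move $\Y$ inside $\X$, and these motions may be obstructed. We describe this by an \emph{effective family of Lagrangians with potential} $h\colon B\to\A^1$, where $(B,0)$ is a smooth pointed variety; see Definition~\ref{def-family}. Near the central fibre $\Y$, the members of the family are empty except over the critical locus of $h$.

\begin{theorem}\label{thm-B}
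Let $\Y$ be the central fibre of an effective family of Lagrangians in $\X$ with potential $h\colon B\to\A^1$, and put $c=\dim B$. If $\Y$ admits a $0$-shifted symplectic structure, there is a natural isomorphism
\[
 \bar\iota^*\BPS^{(c)}_X\cong\BPS^{(c)}_{Y,\oo}\otimes V_h,
 \qquad V_h\coloneqq(\varphi_h\Q_B[c])_0 .
\]
If $0$ is an isolated point of $\Crit(h)$, then $\BPS^{(c)}_X$ is supported on $Y$ in a neighbourhood of $Y$.
\end{theorem}

Theorem~\ref{thm-A} is the case where $B$ is a point. The formula can fail if $\Y$ is not symplectic, or if $c>0$ and there is no family; see Remark~\ref{rem-sharp}. For loop stacks, Theorem~\ref{thm-B} gives \eqref{eq-kinjo} together with a sheaf-theoretic version in every central rank (Corollary~\ref{cor-loop}). It also applies to the two examples above.

\begin{corollary}[= Corollary~\ref{cor-seifert}]
All three parts of \cite[Conjecture 6.4]{Kin25}, on the character stacks of Seifert-fibred $3$-manifolds, hold.
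\end{corollary}

\begin{theorem}[= Theorem~\ref{thm-K3}]
Let $S$ be a smooth fibre of a K3 fibration on a projective Calabi--Yau threefold $Z$. Let $v$ be a Mukai vector on $S$ such that $c_1(v)$ has finite Noether--Lefschetz multiplicity $m$. Near the moduli space $M_S(v)\subset M_Z$ of semistable sheaves,
\[
 \BPS^{(1)}_{M_Z}\cong\bar\iota_*\bigl(\BPS^{(1)}_{M_S(v),\oo}\bigr)^{\oplus m}.
\]
\end{theorem}

Here $v$ need not be primitive and the polarization need not be generic. Numerical formulas of this type are due to Maulik--Pandharipande \cite{MP} in Gromov--Witten theory and to Gholampour--Sheshmani \cite{GS} for stable sheaves.

We take from \cite{Kin25} the idea of applying the perverse pullback of \cite{KKPS} to a deformation to the normal cone; its use for Seifert manifolds is proposed in \cite[\S6]{Kin25}. In our generality this deformation is not locally trivial, and the DT sheaves of its fibres do change. Two further ingredients are needed. The first, Proposition~\ref{prop-cone}, reads the support lemma of \cite{BDIKP} as a non-characteristic condition on the good moduli space. This condition is open, and it makes the BPS sheaf insensitive to the higher order terms of the local potential in the non-central directions. The second is a pairing which extracts the factor $V_h$ globally. It is modelled on the Lagrangian classes conjectured by Joyce (see \cite[Conjecture 1.1]{JS}) and announced in \cite{KKPS}, but we construct what we need directly. Certain quasi-homogeneous perturbations of linear potentials were treated earlier by Davison--P\u adurariu \cite{DP}; see also \cite{HJ}.

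\subsection*{Notations and conventions}
\begin{itemize}
\item We work over $\CC$. Derived Artin stacks are locally of finite presentation and have affine diagonal. Good moduli spaces are those of the classical truncations.
\item Sheaves have rational coefficients and are taken in the analytic topology. Functors are derived. We do not consider mixed Hodge modules.
\item We write $\Gamma_A$ for local cohomology with supports in $A$. We set $\varphi_f\CF=(\Gamma_{\{\re f\ge0\}}\CF)|_{\{f=0\}}$, extended by zero. This functor is perverse t-exact, and $\varphi_0=\mathrm{id}$.
\item Pullbacks along projections are omitted in tensor products.
\end{itemize}

\section{BPS sheaves and families of Lagrangians}

This section fixes the definitions used in Theorem~\ref{thm-B} and proves the support property on which its proof depends.

\subsection{BPS sheaves}

Let $\iota\colon\Y\to\X$ be a closed Lagrangian. There is a fibre sequence
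\begin{equation}\label{eq-lag}
 \TT_\Y\to\iota^*\TT_\X\to\LL_\Y[-1].
\end{equation}
Hence $\Y$ is quasi-smooth and its normal bundle is $\hat\Y$. The latter is affine over $\Y$, so it has a good moduli space $\hat Y$. If $\Y$ is $0$-shifted symplectic, we put
\[
 \BPS^{(c)}_{Y,\oo}\coloneqq\BPS^{(c)}_{\hat Y,\oo}|_Y[-c].
\]
For trivial $\oo$ and central rank $c$, this is the sheaf of \cite[\S7.2]{BDIKP} and \cite[\S3]{Kin25}.

A stack is \emph{almost symmetric} if, for each closed point $x$ with stabilizer $G_x$, the tangent space $\HH^0(\TT_x)$ is a self-dual representation of $G_x^\circ$. For a $0$-shifted symplectic stack $\Y$ with a good moduli space, both $\hat\Y$ and $\CL\Y$ have this property \cite[\S4.3]{BDIKP}.

\begin{proposition}[{\cite[Proposition 7.2.9]{BDIKP}}]\label{prop-support}
Let $\X$ be an almost symmetric oriented $(-1)$-shifted symplectic stack with a good moduli space, and let $x\in\X$ be closed. If a central torus of $G_x^\circ$ of dimension greater than $c$ acts trivially on $\HH^0(\TT_{\X,x})$, then the stalk of $\BPS^{(c)}_X$ at $p(x)$ vanishes.
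\end{proposition}

The next lemma is a variant of \cite[Theorem 7.2.15]{BDIKP}. It is the only place where the proof of Theorem~\ref{thm-B} uses the symplectic structure of $\Y$.

\begin{lemma}\label{lem-support}
Suppose that $\Y$ is $0$-shifted symplectic, and let $\nu\colon\A^c\times\Y\to\hat\Y$ be a fibrewise injective linear map over $\Y$. Then the stalks of $\BPS^{(c)}_{\hat Y,\oo}$ vanish outside the image of $\nu$.
\end{lemma}

\begin{proof}
The symplectic form identifies $\hat\Y_{\cl}$ with the stack of pairs $(y,\xi)$, where $\xi$ is an infinitesimal automorphism of $y$. Let $x=(y,\xi)$ be closed. The infinitesimal automorphisms $\xi$ and $\nu_y(a)$, for $a\in\CC^c$, are defined for all families of pairs, compatibly with isomorphisms. They are therefore $G_x$-invariant elements of $\mathrm{Lie}(G_x)$. For the same reason they extend to every first order deformation of $x$, so they act trivially on $\HH^0(\TT_x)$. Since $G_x$ is reductive, they lie in the Lie algebra of a central torus acting trivially on $\HH^0(\TT_x)$. If $\xi\notin\nu_y(\CC^c)$, this torus has dimension greater than $c$, and Proposition~\ref{prop-support} applies.
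\end{proof}

\subsection{Families of Lagrangians}\label{ss-families}

Write $\DR$ for the Hodge-completed derived de Rham complex. It computes algebraic de Rham cohomology, also relative to a base \cite{Bha}. A closed $2$-form of degree $-1$ is a $1$-cocycle of $F^2\DR$. An \emph{exact structure} on it is a lift to a $0$-cocycle of $\DR/F^2$ in the fibre sequence
\begin{equation}\label{eq-DR}
 \DR\to\DR/F^2\to F^2\DR[1].
\end{equation}
In particular, an exact structure has an underlying function. The symplectic form $\omega_\X$ has a unique exact structure $\theta_\X$ whose underlying function is locally nilpotent. Indeed, exact structures exist locally by the Darboux theorem, and they are unique up to locally constant functions; see also \cite[\S6]{KKPS}.

Let $B$ be a smooth affine variety, and let $\iota_B\colon\Y_B\to\X\times B$ be Lagrangian relative to $B$. By \eqref{eq-DR}, the null-homotopy of $\iota_B^*\omega_\X$ lifts $\iota_B^*\theta_\X$ to a class
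\[
 \kappa\in\HH^0\DR(\Y_B/B),
\]
whose underlying function on $\Y_B$ is locally nilpotent.

\begin{definition}\label{def-family}
Let $0\in B$ and $h\in\CO(B)$, with $h(0)=0$. A \emph{family of Lagrangians with potential $h$} is a relative Lagrangian closed immersion $\iota_B\colon\Y_B\to\X\times B$ such that $\kappa$ is the image of $h$. Its \emph{central fibre} $\iota\colon\Y\to\X$ is the derived fibre over $0$. Taking normal components of the tangent vectors along $B$ defines the Kodaira--Spencer map
\[
 \nu\colon \mathrm T_0B\times\Y\to\hat\Y.
\]
The family is \emph{effective} if $\nu$ is fibrewise injective. Equivalently, $\Y_B\to\X$ is injective on tangent spaces at the points of $\Y$.
\end{definition}

The condition on $\kappa$ says that the Lagrangian structure comes from a null-homotopy of the relative exact form $\iota_B^*(\theta_\X-h)$. If $B$ is a point, $\kappa$ is locally constant and nilpotent, hence zero. Thus every closed Lagrangian is an effective family over a point.

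\section{Vanishing cycles on cones}

We now prove two topological statements. We use the following facts, which on singular spaces are applied after a local embedding into a manifold. Here $\CF$ is a constructible complex and $\ssupp(\CF)$ is its singular support.

\begin{enumerate}[(V1)]
\item For a holomorphic function $f$, a point $x$ lies in the support of $\varphi_{f-f(x)}\CF$ if and only if $d_xf\in\ssupp(\CF)$. This is a theorem of Massey \cite[\S3]{Mas04}.
\item Let $\gamma$ be a submersion which is non-characteristic for $\CF$, that is, no non-zero covector pulled back by $\gamma$ lies in $\ssupp(\CF)$. For a closed subanalytic set $A$ and an $\mathbb R$-constructible complex $\CN$ on the target,
\[
 \CF\otimes\gamma^*\Gamma_A\CN\xrightarrow{\ \sim\ }\Gamma_{\gamma^{-1}A}(\CF\otimes\gamma^*\CN).
\]
Indeed, if $\CN=\cHom(\CN',\Q)$, both sides are $\cHom(\gamma^*\CN'_A,\CF)$ by \cite[Proposition 5.4.14]{KS}.
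\item On $\{f=f'=0\}$, the cup product of local cohomology gives an associative operation $\varphi_f\CF\otimes\varphi_{f'}\CF'\to\varphi_{f+f'}(\CF\otimes\CF')$. For external products it is the Thom--Sebastiani isomorphism \cite{Mas01}.
\end{enumerate}

\subsection{Perturbations of a homogeneous function}

Let $C$ be an affine variety with a $\Gm$-action which extends to the multiplicative monoid $\A^1$. Let $C_0$ be the fixed locus, let $C^\circ=C\setminus C_0$, and let $\CI$ be a $\Gm$-equivariant perverse sheaf on $C$. Let $P$ be a complex manifold, and let $\Phi$ be a holomorphic function on an open subset of $C\times P$ which vanishes along $C_0\times P$. Its \emph{linear part} is
\[
 \Phi^1(x,u)\coloneqq\frac{d}{ds}\Phi(s\cdot x,u)\Big|_{s=0}.
\]
Call a point $(x,u)\in C_0\times P$ of the domain \emph{regular} if $\varphi_{\Phi^1(-,u)}\CI$ is supported on $C_0$ near $x$. Put
\[
 \CB\coloneqq\varphi_\Phi(\CI\boxtimes\Q_P)|_{C_0\times P}.
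\]

\begin{proposition}\label{prop-cone}
The regular points form an open subset of $C_0\times P$. Near this subset, the following hold for every $\CK\in\Dbc(P)$.
\begin{enumerate}
\item For a holomorphic function $k$ on $P$, the complex $\varphi_{\Phi+k}(\CI\boxtimes\CK)$ is supported on $C_0\times P$, and the cup product is an isomorphism
\[
 \CB\otimes\varphi_k\CK\xrightarrow{\ \sim\ }\varphi_{\Phi+k}(\CI\boxtimes\CK).
\]
In particular, taking $k=0$, the formation of $\CB$ commutes with restriction to submanifolds of $P$.
\item For a closed analytic subset $A\subset P$, we have $\CB\otimes\Gamma_A\CK\xrightarrow{\sim}\Gamma_{C_0\times A}(\CB\otimes\CK)$.
\item If $\Phi^1$ is independent of $u$, the cohomology sheaves of $\CB$ are locally constant along $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the set of $(x,u)\in C^\circ\times P$ with $d_x\Phi^1\in\ssupp(\CI)$. It is closed and $\Gm$-invariant. The function $\Phi^1$ has weight one and $\ssupp(\CI)$ annihilates the Euler vector field, so $\Phi^1$ vanishes on this set. Its image in $C_0\times P$ is closed because $[C^\circ/\Gm]\to C_0$ is proper. By (V1), the complement of the image is the set of regular points. We may now assume that every point is regular.

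Assertions (i)--(iii) make sense for any constructible complex in place of $\CI$, and they are stable under cones. For $\CI|_{C_0}$ they follow from the K\"unneth formula, as $\Phi$ vanishes on $C_0\times P$. It remains to treat the extension by zero of $\CI|_{C^\circ}$.

Consider the weighted blow-up
\[
 \sigma\colon[(C^\circ\times\A^1)/\Gm]\to C,\qquad(x,s)\mapsto s\cdot x,
\]
where $\lambda\cdot(x,s)=(\lambda\cdot x,\lambda^{-1}s)$. This is a proper morphism from a Deligne--Mumford stack, it is an isomorphism over $C^\circ$, and $\sigma^{-1}(C_0)=\{s=0\}$. By proper base change and the projection formula, it suffices to prove the assertions on the blow-up, with $\{s=0\}$ in place of $C_0$. There they may be checked on the smooth cover $C^\circ\times\A^1$, where our complex becomes $\CI\boxtimes\Q_{\{s\ne0\}}$.

Write $\Phi(s\cdot x,u)=s\,g(x,s,u)$, so that $g(x,0,u)=\Phi^1(x,u)$. Then $d_xg\notin\ssupp(\CI)$ along $\{s=0\}$, and hence in a neighbourhood of it. Since $\ssupp(\CI)$ is $\CC^\times$-conic, the map
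\[
 \gamma=(g,s,u)\colon C^\circ\times\A^1\times P\to\A^2\times P
\]
is non-characteristic for the pullback of $\CI$ on this neighbourhood. Let $(z,s)$ be the coordinates of $\A^2$. By (V2),
\[
 \varphi_{sg+k}(\CI\boxtimes\Q_{\{s\ne0\}}\boxtimes\CK)\cong\CI\otimes\gamma^*\varphi_{zs+k}(\Q_{\{s\ne0\}}\boxtimes\CK),
\]
compatibly with cup products. The last factor vanishes where $s\ne0$, since there $zs+k$ can replace $z$ as a coordinate. Along $\{s=0\}$ it is $\CN\boxtimes\varphi_k\CK$ by (V3), where $\CN=\varphi_{zs}(\Q_{\{s\ne0\}})|_{\{s=0\}}$. This proves (i).

The same formula shows that the complex playing the role of $\CB$ on $C^\circ\times P$ is $\CI\otimes(\Phi^1)^*\CN$. This gives (iii). Assertion (ii) follows from (V2) for the map $(\Phi^1,u)$ and the K\"unneth formula on $\A^1\times P$.
\end{proof}

\subsection{A pairing}\label{ss-pairing}

In this subsection $B\subset\CC^c$ is a ball around $0$, and $h$ is a holomorphic function on $B$ with no non-zero critical value. Put
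\begin{equation}\label{eq-k}
 P=\{(a,b,t)\in\CC^c\times B\times\CC\mid b+ta\in B\},\qquad k(a,b,t)=\frac{h(b+ta)-h(b)}{t}.
\end{equation}
The function $k$ is holomorphic on $P$ and vanishes on $\{a=0\}=B\times\A^1$. For $\CK\in\Dbc(B\times\A^1)$, let $\CK_P$ be its pullback along $(b,t)$, and define
\[
 \mathsf m(\CK)\coloneqq\pr_!\bigl((\varphi_k\CK_P)|_{\{a=0\}}\bigr),\qquad\pr\colon B\times\A^1\to B.
\]
Forgetting supports gives a natural map $\mathsf m(\CK)\to\pr_!\CK$. By (V3), $\mathsf m(\Q_{B\times1})\cong\varphi_h\Q\otimes\varphi_{-h}\Q$. We will use the Gysin maps
\begin{equation}\label{eq-gysin}
 \Q_{B\times1}\xrightarrow{\ g_1\ }\Q_{B\times\A^1}[2]\xleftarrow{\ g_0\ }\Q_{B\times0}.
\end{equation}

\begin{lemma}\label{lem-pairing}
\begin{enumerate}
\item For $\CK\in\Dbc(B)$, forgetting supports identifies $\mathsf m(\CK\boxtimes\Q_0)$ with $\Gamma_{\Crit(h)}\CK$.
\item The map $\mathsf m(g_0)$ is invertible.
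\item The map $\mathsf m(g_0)^{-1}\mathsf m(g_1)\colon\varphi_h\Q\otimes\varphi_{-h}\Q\to\Gamma_{\Crit(h)}\Q_B$ induces a perfect pairing
\[
 (\varphi_h\Q)_0\otimes\Gamma_{\{0\}}\varphi_{-h}\Q\to\Gamma_{\{0\}}\Q_B=\Q[-2c].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the usual dimensional reduction. At $t=0$ we have $k=d_bh(a)$. The complex $\Gamma_{\{\re k\ge0\}}(\Q\boxtimes\CK)$ is conic in $a$, so its restriction to $\{a=0\}$ is its pushforward to $B$. The claim follows because $\{\re k<0\}$ is a bundle of half-spaces over $B\setminus\Crit(h)$.

(ii) Let $j$ denote the inclusion of $\{t\ne0\}$. We must show that $\mathsf m(j_*\Q)=0$. The stalk at $b$ is the compactly supported cohomology of $j_*\CN$ on the line $L=\{(0,b)\}\times\CC$, where $\CN=j^*\Gamma_{\{\re k\ge0\}}\Q_P$. The complex $\CN$ is the pullback of a complex $\CN'$ along
\[
 (a,b,t)\mapsto(ta,b,t/|t|).
\]
For fixed $b$, this map makes $\{|a|<\varepsilon,\ 0<|t|<\varepsilon\}$ a bundle of open intervals over $\{|ta|<\varepsilon^2\}\times S^1$. Hence the stalk of $j_*\CN$ at $(0,b,0)$ is the cohomology of $\CN'$ on $\{(0,b)\}\times S^1$. In other words, $(j_*\CN)|_L\cong j_*(\CN|_{L\setminus0})$. As $\CN|_{L\setminus0}$ is constant along rays and $\HH^*_c([0,\infty))=0$, the compactly supported cohomology vanishes.

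(iii) We identify the pairing with the duality of \cite{Mas16}. Put $A_\pm=\{\pm\re h\ge0\}$ and $\CF^\vee=\cHom(\CF,\Q_B)$. By our assumption on the critical values,
\[
 \varphi_{\pm h}\Q=\Q_{A_\pm}^\vee\otimes\Q_{A_\mp},\qquad
 \varphi_h\Q\otimes\varphi_{-h}\Q=\Q_{A_+}^\vee\otimes\Q_{A_-}^\vee .
\]
Both $\pr_!g_0$ and $\pr_!g_1$ are the identity of $\Q_B$. So our map, followed by $\Gamma_{\Crit(h)}\Q_B\to\Q_B$, is the product of the two maps $\Q_{A_\pm}^\vee\to\Q_B$ which forget supports. Its adjoint is the natural map
\[
 \Q_{A_+}^\vee\otimes\Q_{A_-}\to\cHom(\Q_{A_+},\Q_{A_-})=(\varphi_{-h}\Q)^\vee .
\]
This is invertible, because the corresponding maps with $\Q_{A_-}$ replaced by $\Q_B$ and by $\Q_{\{\re h>0\}}$ are invertible. In the second case both sides equal $\Q_{\{\re h>0\}}$. Since Verdier duality exchanges stalks and costalks, (iii) follows.
\end{proof}

\section{Dimensional reduction along Lagrangians}

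Fix an effective family $\iota_B\colon\Y_B\to\X\times B$ with potential $h$, and let $c=\dim B$. We do not assume in this section that $\Y$ is symplectic. Together with Lemma~\ref{lem-support}, the case $e=c$ of the following theorem gives Theorems~\ref{thm-A} and~\ref{thm-B}.

\begin{theorem}\label{thm-main}
Let $e$ be an integer such that the stalks of $\BPS^{(e)}_{\hat Y,\oo}$ vanish outside the image of $\nu$. Then there is a natural isomorphism
\[
 \bar\iota^*\BPS^{(e)}_X\cong\BPS^{(e)}_{\hat Y,\oo}|_Y[-c]\otimes V_h .
\]
If $0$ is an isolated point of $\Crit(h)$, then $\BPS^{(e)}_X$ is supported on $Y$ in a neighbourhood of $Y$.
\end{theorem}

We may assume that $\Y_B$ is connected and, after shrinking $B$, that $h$ has no non-zero critical value. Let $Y_B$ be the good moduli space of $\Y_B$.

\subsection{The deformation space}

Let $\pi=(b,t)\colon\D\to B\times\A^1$ be the deformation to the normal cone of $\iota_B$, and let $r\colon\D\to\X\times B$ be the projection. The stack $\D$ is the relative spectrum of the derived extended Rees algebra \cite{Hek}, in which $t$ has weight $-1$. In particular, it has a good moduli space $q\colon\D\to D$. The weight zero part of the Rees algebra is $\CO_{\X\times B}$, and the functions of positive weight cut out $\Y_B\times\A^1$ on classical truncations.

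The restriction of $r$ to $\{t=0\}$ factors through $\Y_B$. So $r^*(\theta_\X-h)$ is null-homotopic modulo $t$, and the null-homotopy defines a relative exact form of weight one,
\[
 \theta_\D\coloneqq t^{-1}r^*(\theta_\X-h).
\]
Its underlying closed form $t^{-1}r^*\omega_\X$ is the one of Calaque--Safronov; see also \cite{Par}. By \cite[Corollary 5.13]{CS}, applied over the ring $\CO(B)$, it is a relative $(-1)$-shifted symplectic structure for which $\Y_B\times\A^1\to\D$ is Lagrangian. This Lagrangian is $\iota_B$ at $t=1$, and is the zero section $\Y\to\hat\Y$ at $b=t=0$.

\begin{lemma}\label{lem-orientation}
The morphism $\pi$ has a natural orientation. It restricts to the orientation of $\X$ at $t=1$, and to the standard orientation of $\hat\Y$ twisted by $\oo$ at $b=t=0$.
\end{lemma}

\begin{proof}
Let $i$ be the inclusion of the derived divisor $\{t=0\}$. The tangent complex of $\D$ over $\X\times B\times\A^1$ is $i_*\mathcal E$, where $\mathcal E$ is the pullback of the relative tangent complex of $\iota_B$. Over $\D_{\cl}$, the functor $\det\circ\, i_*$ defines a map from the sheafified K-theory of the divisor to $\mathrm B\Gm$. It is zero on $\pi_1$, since a local unit $u$ acts on $i_*\CO=[\CO\xrightarrow{t}\CO]$ with determinant $u/u$. It therefore factors through $\pi_0$, which is given by the rank. As $\mathcal E$ has constant rank, we obtain $\det i_*\mathcal E\cong(\det i_*\CO)^{\otimes\rk\mathcal E}\cong\CO$. Hence $K_\pi\cong r^*K_\X$, and we pull back the orientation of $\X$.

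The torsor which compares this orientation with the canonical bundle of the relative Lagrangian $\Y_B\times\A^1$ is constant along $\A^1$. Its restriction to $\Y\times\{0\}$ is thus $\oo$. For the standard orientation of $\hat\Y$ the corresponding torsor is trivial, and every $\mu_2$-torsor on $\hat\Y$ is pulled back from $\Y$. This proves the last assertion.
\end{proof}

By \cite[Theorem A]{KKPS}, there is now a perverse t-exact functor $\pi^\varphi\colon\Dbc(B\times\A^1)\to\Dbc(\D)$. We use the following properties from \cite{KKPS}.
\begin{itemize}
\item It depends only on the induced oriented relative d-critical structure, and over a point it gives the DT sheaf.
\item For the relative critical locus of a function $F$ on a smooth stack, with its standard orientation, it is the shifted pullback followed by $\bigoplus_{\lambda\in\CC}\varphi_{F-\lambda}$.
\item It commutes with finite pushforwards on the base. It is compatible with products, through the Thom--Sebastiani isomorphism in product charts.
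\end{itemize}

\subsection{The local model}

For a representation $V$ of a reductive group $H$, a \emph{germ} on $V$ will mean an object defined over an \'etale neighbourhood of the origin in $V\git H$. By Luna's fundamental lemma, the inverse and implicit function theorems hold for equivariant germs. We choose \'etale coordinates to identify the germ of $B$ at $0$ with that of $\A^c$. For schemes and $B$ a point, the following statement should be compared with the Lagrangian neighbourhood theorem of \cite{JS}.

\begin{proposition}\label{prop-chart}
Let $y\in\Y$ be a closed point with stabilizer $G$. There are $G$-representations $W$ and $E$, a character $\epsilon\colon G\to\{\pm1\}$, and an invariant germ $\psi(w,\xi,b)$ on $W\times E\times B$ with $\psi(w,0,b)=0$, such that the following hold over an \'etale neighbourhood of $(y,0)$ in $X\times B$.
\begin{enumerate}
\item The relative d-critical stack $\D_{\cl}$ is the quotient by $G$ of the critical locus, relative to $(b,t)$, of
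\[
 F(w,\xi,a;b,t)=\frac{\psi(w,t\xi,b+ta)}{t}+\frac{h(b+ta)-h(b)}{t},\qquad a\in\A^c.
\]
Its orientation is the standard one twisted by $\epsilon$.
\item The substack $\Y_B\times\A^1$ is cut out by $\xi=a=0$. In the fibre $b=t=0$, the image of $\nu$ is $\{\xi=0\}$.
\item At $t=1$, with $b'=b+a$, this chart is the product of $(B,-h)$ with a critical chart of $\X$ whose function is $\psi(w,\xi,b')+h(b')$.
\end{enumerate}
Moreover, $W\cong\HH^0(\TT_{\Y,y})$ and $E\oplus\CC^c\cong\HH^1(\TT_{\Y,y})^\vee$.
\end{proposition}

\begin{proof}
\emph{Step 1: a homogeneous chart.}
By \cite[Theorem 4.12]{AHR}, we may assume that $\X_{\cl}=[R_0/G]$ with $R_0$ affine and $y$ a fixed point. Then $\D_{\cl}=[R/G]$, where $R$ is affine with an action of $H=G\times\Gm$. The point $o=(y,0,0)$ is fixed by $H$. Its relative tangent space is
\[
 V=W\oplus N,\qquad W=\HH^0(\TT_{\Y,y}),\quad N=\HH^1(\TT_{\Y,y})^\vee,
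\]
where $\Gm$ fixes $W$ and scales $N$. Since $H$ is reductive, there is an equivariant closed embedding of germs $R\subset V\times B\times\A^1$ inducing the identity of $V$. Let $I$ be its ideal. The relative d-critical structure is a class modulo $I^2$. Lift it to a $G$-invariant germ $F$ of weight one.

We claim that the derivatives of $F$ along $V$ generate $I$; compare \cite[Proposition 2.7]{Joy}. They lie in $I$ by the definition of a d-critical structure. The map
\[
 V\to I/\mathfrak m_oI=\HH^{-1}(\LL_{R/B\times\A^1}|_o),\qquad v\mapsto\partial_vF,
\]
depends only on the d-critical structure, and not on the embedding or the lift. Computing it in any critical chart shows that it is surjective. Nakayama's lemma proves the claim.

The quotient of $V\times B\times\A^1$ by $\Gm$ is the map $(x,b,t)\mapsto(t\cdot x,b)$ to $V\times B$. Since $F$ has weight one,
\begin{equation}\label{eq-Ff}
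 F(x,b,t)=t^{-1}f(t\cdot x,b)
\end{equation}
for an invariant germ $f$ on $V\times B$ vanishing on $W\times B$. Thus $F$ is the function $f/t$ on the deformation to the normal cone of $W\times B\subset V\times B$. This description is preserved by every equivariant change of coordinates on $V\times B$ over $B$ which preserves $W\times B$. The substack $\Y_B\times\A^1$ is cut out by the coordinates of $N$.

The given orientation differs from the standard one by a $\mu_2$-torsor on $[R/G]$. On the connected component of the fixed point $o$, this torsor descends to $[R/H]$. Let $\epsilon$ be its character at $o$. After twisting by $\epsilon$, the torsor has trivial germ by Luna's fundamental lemma.

\emph{Step 2: trivialization at $t=1$.}
The relative critical locus of $f$ is identified with $R_0\times B$, and $\phi=f(-,0)$ is a chart for $R_0\subset V$. The projection $R_0\times B\to R_0\subset V$ and the identity of $V\times0$ agree on $R_0\times 0$. They therefore extend to an equivariant germ $\Theta\colon V\times B\to V$.

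Use $(x,b)=(\Theta,b)$ as coordinates for the moment. The ideal $J$ of the critical locus is then generated by the derivatives of $\phi$. The function $f+h-\phi$ lies in $J^2$, since $f$ and $\phi-h$ represent the same relative d-critical structure, and it vanishes at $b=0$. So it equals $\beta(d\phi,d\phi)$ for an equivariant germ $\beta$ of bilinear forms, which we may take to vanish at $b=0$. We now use Tougeron's argument. Write $\phi(x+z)=\phi(x)+d_x\phi(z)+Q_{x,z}(z,z)$ with $Q$ equivariant. For $\Lambda\colon V^\vee\to V$ we have
\[
 \phi(x+\Lambda\,d\phi)=\phi(x)+\bigl(\Lambda+\Lambda^{\mathsf T}Q_{x,\Lambda d\phi}\Lambda\bigr)(d\phi,d\phi).
\]
The implicit function theorem solves $\Lambda+\Lambda^{\mathsf T}Q_{x,\Lambda d\phi}\Lambda=\beta$ with $\Lambda|_{b=0}=0$. Replacing $\Theta$ by $\Theta+\Lambda\,d\phi$ changes it neither on the critical locus nor at $b=0$, and gives
\[
 f=\phi\circ\Theta-h.
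\]

\emph{Step 3: coordinates adapted to the family.}
Return to the coordinates of Step 1. A tangent vector to $\{y\}\times B\subset R_0\times B$ has the form $(v,\partial)\in V\oplus\mathrm T_0B$, where the $N$-component of $v$ is $\nu_y(\partial)$. It is killed by $d\Theta$, so $d\Theta(0,\partial)=-v$. As the family is effective, $\Theta|_{W\times B}$ is an immersion. Choose an invariant complement $E$ of $\nu_y(\mathrm T_0B)$ in $N$. Then
\[
 \Xi(w,\xi,b')\coloneqq\Theta(w,b')+\xi
\]
is an isomorphism of germs $W\times E\times B\to V$. Put $\psi=\phi\circ\Xi-h(b')$. It vanishes at $\xi=0$, because $f$ vanishes on $W\times B$.

Define coordinates $(w,\xi,a,b)$ on $V\times B$ by the equation $\Theta=\Xi(w,\xi,b+a)$. In these coordinates $W\times B=\{\xi=a=0\}$ and
\[
 f=\psi(w,\xi,b+a)+h(b+a)-h(b).
\]
With \eqref{eq-Ff}, this proves (i), (iii) and the first part of (ii). The tangent vectors of $R_0\times B$ along $B$ are $\partial_{b_i}-\partial_{a_i}$. Their normal components are $-\partial_{a_i}$, which proves the second part of (ii).
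\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
For a perverse sheaf $\CK$ on $B\times\A^1$, put
\[
 \mathsf B(\CK)\coloneqq\pH^e(q_*\pi^\varphi\CK).
\]
Take a chart as in Proposition~\ref{prop-chart}. Let $C=(W\oplus E)\git G$, with $\Gm$ scaling $E$, so that $C_0=W\git G$. Let $\CI$ be the $e$-th perverse cohomology of the pushforward of the sign local system $\epsilon[\dim W+\dim E-\dim G]$ from $[(W\oplus E)/G]$ to $C$. It is $\Gm$-equivariant. With $P$ and $k$ as in \eqref{eq-k}, the function $F$ descends to $\Phi+k$ on an open subset of $C\times P$, where
\[
 \Phi=t^{-1}\psi(w,t\xi,b+ta).
\]
Pushforward to a good moduli space commutes with vanishing cycles \cite[Corollary A.2]{Kin24}. Hence, in this chart,
\begin{equation}\label{eq-B-local}
 \mathsf B(\CK)\cong\bigoplus_{\lambda\in\CC}\varphi_{\Phi+k-\lambda}(\CI\boxtimes\CK_P)[c].
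\end{equation}
Only $\lambda=0$ contributes near $Y_B\times\A^1$.

From now on we work over the open neighbourhood of $Y\times0$ in $X\times B$ covered by these charts. There $\mathsf B$ is exact, by \eqref{eq-B-local}. By Beilinson's theorem \cite{Bei}, the functor $\mathsf B$ and the isomorphisms \eqref{eq-B-local} extend to $\Dbc(B\times\A^1)$. Define
\[
 \mathsf b(\CK)\coloneqq\pr_!\bigl(\mathsf B(\CK)|_{Y_B\times\A^1}\bigr),\qquad\pr\colon Y_B\times\A^1\to Y_B .
\]
By Lemma~\ref{lem-orientation} and the compatibility of $\pi^\varphi$ with finite pushforwards and products,
\begin{equation}\label{eq-b-global}
 \mathsf b(\Q_{(0,0)})\cong\BPS^{(e)}_{\hat Y,\oo}|_Y,\qquad
 \mathsf b(\Q_{B\times1})\cong\BPS^{(e)}_X|_{Y_B}\otimes\varphi_{-h}\Q .
\end{equation}

\emph{Step 1: the local form of $\mathsf b$.}
Since $y$ is a critical point of $\psi+h$, we have $d_0h=0$. So at $b=t=0$ the function $F$ is $\Phi^1(-,0)$, which does not depend on $a$. By the hypothesis of the theorem and Proposition~\ref{prop-chart}(ii), the origin of $C_0\times P$ is regular. Along $\{a=0\}$ the linear part $\Phi^1$ is independent of $t$. Hence there is a neighbourhood $U$ of the origin in $C_0\times B$ such that all points of $U\times\A^1\subset\{a=0\}$ are regular.

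By Proposition~\ref{prop-cone}(i) and (iii), the complex $\CB|_{U\times\A^1}$ is locally constant along $\A^1$. It is therefore the pullback of a complex $\CB_0$ on $U$ \cite[Proposition 2.7.8]{KS}. We regard complexes on $Y_B$ locally as complexes on $U$, using Proposition~\ref{prop-chart}(ii). Proposition~\ref{prop-cone}(i) and the projection formula give an isomorphism
\begin{equation}\label{eq-b-local}
 \mathsf b(\CK)\cong\CB_0\otimes\mathsf m(\CK)[c],
\end{equation}
functorial in $\CK$.

Restriction to $t=1$ identifies $\CB_0$ with $\varphi_\psi(\CI\boxtimes\Q_B)|_U$. By Proposition~\ref{prop-chart}(iii), $\BPS^{(e)}_X$ is locally $\varphi_{\psi+h}(\CI\boxtimes\Q_B)[c]$. Proposition~\ref{prop-cone}(i) shows that near $y$ this complex is supported on $C_0\times B$, and that
\begin{equation}\label{eq-BPS-local}
 \BPS^{(e)}_X\cong\CB_0\otimes\varphi_h\Q[c].
\end{equation}
If $0$ is isolated in $\Crit(h)$, the support thus lies in $X\cap(C_0\times0)=Y$. This proves the last assertion of the theorem.

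\emph{Step 2: a global morphism.}
By \eqref{eq-b-local} and Lemma~\ref{lem-pairing}(ii), the map $\mathsf b(g_0)$ induced by \eqref{eq-gysin} is invertible near $Y$. On a neighbourhood of $Y$ in $Y_B$ we obtain
\[
 \ell\coloneqq\mathsf b(g_0)^{-1}\mathsf b(g_1)\colon\BPS^{(e)}_X|_{Y_B}\otimes\varphi_{-h}\Q\to\mathsf b(\Q_{B\times0}).
\]
The Gysin map $\Q_{(0,0)}[-2c]\to\Q_{B\times0}$ induces a map
\[
 \mathsf b(\Q_{(0,0)})[-2c]\to\Gamma_Y\mathsf b(\Q_{B\times0}).
\]
It is invertible by \eqref{eq-b-local}, Lemma~\ref{lem-pairing}(i) and Proposition~\ref{prop-cone}(ii), the last applied with parameter space $\{a=t=0\}$. Precompose $\ell$ with $\Gamma_{\{0\}}\varphi_{-h}\Q\to\varphi_{-h}\Q$. The source is then supported on $Y$, so by \eqref{eq-b-global} we obtain
\[
 \bar\iota^*\BPS^{(e)}_X\otimes\Gamma_{\{0\}}\varphi_{-h}\Q\to\BPS^{(e)}_{\hat Y,\oo}|_Y[-2c].
\]
Lemma~\ref{lem-pairing}(iii) identifies $\Gamma_{\{0\}}\varphi_{-h}\Q$ with $V_h^\vee[-c]$. By adjunction we get a morphism
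\begin{equation}\label{eq-final}
 \bar\iota^*\BPS^{(e)}_X\to\BPS^{(e)}_{\hat Y,\oo}|_Y[-c]\otimes V_h,
\end{equation}
whose definition involves no choice of chart.

\emph{Step 3: invertibility.}
This can be checked in a chart. We have two identifications of $\mathsf b(\Q_{B\times1})$ with $\CB_0\otimes\varphi_h\Q\otimes\varphi_{-h}\Q[c]$. One comes from \eqref{eq-b-local}, and the other from \eqref{eq-b-global} and \eqref{eq-BPS-local}. By Proposition~\ref{prop-chart}(iii), they are the cup products for the two bracketings of $\psi+h(b')-h(b)$, so they agree. Thus $\ell$ is the identity of $\CB_0[c]$ tensored with $\mathsf m(g_0)^{-1}\mathsf m(g_1)$. By Lemma~\ref{lem-pairing}(iii), the morphism \eqref{eq-final} becomes the identity of $\CB_0|_Y\otimes V_h$.
\end{proof}

\begin{remark}\label{rem-sharp}
Let $f$ be a $G$-invariant function on a representation $W\oplus N$ which vanishes on $W$. The derived zero locus in $[W/G]$ of the normal derivative of $f$ is a closed Lagrangian in the derived critical locus of $f$ on $[(W\oplus N)/G]$. This gives the following examples.
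\begin{enumerate}
\item Take $G=1$, $W=0$, $N=\A^1$ and $f=\xi^3$. Then $\BPS^{(0)}_X$ has rank two, while $\BPS^{(0)}_{\hat Y}$ has rank one. So Theorem~\ref{thm-A} fails for a general closed Lagrangian.
\item Let $G=\Gm$ act trivially on $W=\A^2$ and $N=\A^1$, and take $f=w_1\xi^2$. Then $\Y=\A^2\times\mathrm T^*\mathrm B\Gm$ is symplectic of central rank one, and $\BPS^{(1)}_Y$ is constant. However, $\BPS^{(1)}_X$ has monodromy $-1$ around $\{w_1=0\}$. So without the family in Theorem~\ref{thm-B}, no formula of that shape holds.
\end{enumerate}
When $B$ is a point, the hypothesis of Theorem~\ref{thm-main} is also necessary for the conclusion to hold for all $\X$ containing a given $\Y$, as one sees by taking $\X=\hat\Y$.
\end{remark}

\section{Applications to loop stacks and Seifert-fibred \texorpdfstring{$3$}{3}-manifolds}

We treat two mapping stacks $\X=\mathrm{Map}(M,\mathcal Z)$ at the same time. Each is oriented by a trivialization $\tau$ of $K_\X$.
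\begin{itemize}
\item $M=S^1$, and $\mathcal Z$ is $0$-shifted symplectic with a good moduli space. Here $\tau$ is the standard trivialization of \cite[\S4.1]{Kin25}.
\item $M$ is a closed connected oriented $3$-manifold with an $S^1$-action without fixed points, and $\mathcal Z=\mathrm BG$ with $G$ semisimple. Here $\tau$ is the torsion volume form of \cite{NS}.
\end{itemize}
Let $N_n$ be the orbifold quotient of $M$ by $S^1$ acting through its $n$-th power, and put $\Y_n=\mathrm{Map}(N_n,\mathcal Z)$. In the notation of \cite{Kin25}, $\Y_n$ is $\CL_n\mathcal Z$ in the first case, and $N_n$ is $\Sigma^{[n]}_{\mathrm{orb},M}$ in the second.

\begin{lemma}\label{lem-circle}
The stack $\Y_n$ is canonically $0$-shifted symplectic, the map $\iota_n\colon\Y_n\to\X$ is a closed Lagrangian, and its torsor $\oo$ is trivial.
\end{lemma}

\begin{proof}
In the second case, triangulate the surface $M/S^1$ so that the exceptional orbits lie over vertices, and cover $M$ by the preimages of the closed dual cells. In the first case use the trivial cover. Each non-empty intersection of members of the cover retracts equivariantly onto one orbit. Thus $N_n$ is a finite homotopy colimit of classifying spaces of finite cyclic groups. It follows that $N_n$ is $\CO$-compact, and that $\Y_n$ is a finite limit of stacks $\CL_m\mathcal Z$. These are Artin and locally of finite presentation \cite[Proposition 2.1]{Kin25}. The fibration $S^1\to M\to N_n$ presents $\pi_1(N_n)$ as a quotient of $\pi_1(M)$, so $\iota_n$ is a closed immersion.

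The disc bundle associated with $M\to N_n$ is a compact oriented orbifold with boundary $M$, and it retracts onto $N_n$. Oriented orbifolds satisfy Poincar\'e--Lefschetz duality with local coefficients in characteristic zero. So $\Y_n$ is $0$-shifted symplectic by \cite[Theorem 2.5]{PTVV}, and $\iota_n$ is Lagrangian by the version with boundary in \cite{Cal}.

The symplectic form turns \eqref{eq-lag} into a fibre sequence $\TT_{\Y_n}\to\iota_n^*\TT_\X\to\TT_{\Y_n}[-1]$. By the Thom isomorphism, this is the Gysin sequence of $M\to N_n$. It defines a trivialization $\delta$ of $\iota_n^*K_\X$. Under $\iota_n^*K_\X\cong K_{\Y_n}^{\otimes2}$, the section $\delta$ is the determinant of the symplectic form, up to sign. It is therefore, up to sign, the square of the Pfaffian, which is the symplectic volume form of \cite{NS}. So $\oo$ is the torsor of square roots of $\pm\tau/\delta$, and it suffices to show that $\tau/\delta$ is locally constant on $\CC$-points.

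For $M=S^1$, decompose $\TT_{\mathcal Z}$ into the eigencomplexes $\TT_\zeta$ of the monodromy, where $\zeta^n=1$. Up to a constant depending only on their ranks, the ratio is $\prod_{\zeta\ne1}(1-\zeta)^{\pm\rk\TT_\zeta}$. This is locally constant.

In the second case, the value of $\tau$ at a local system is the Reidemeister torsion of its adjoint local system, whose monodromies have determinant $\pm1$. Up to sign, both $\tau$ and $\delta$ are multiplicative in Mayer--Vietoris sequences. The above cover thus expresses $\pm\tau/\delta$ as an alternating product of the corresponding ratios for single orbits. Each of these depends only on the isomorphism class of a representation of a fixed finite cyclic group on $\mathfrak g$. Hence $\tau/\delta$ takes finitely many values, and is locally constant.
\end{proof}

For irreducible representations into compact groups, the torsion and the symplectic volume of Seifert manifolds were compared by Charles--Jeffrey \cite{CJ}.

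\begin{corollary}\label{cor-loop}
Let $\Y$ be a $0$-shifted symplectic stack with a good moduli space. Let $T=\Gm^c$, and suppose that $\mathrm BT$ acts on $\Y$ so that every map $T\to G_y$ has finite kernel. Consider
\[
 \alpha\colon T\times\mathrm L_{\tor}Y\to\mathrm LY,\qquad(z,(y,g))\mapsto(y,zg).
\]
The stalks of $\BPS^{(c)}_{\mathrm LY}$ vanish outside the image of $\alpha$, and
\[
 \alpha^*\BPS^{(c)}_{\mathrm LY}\cong\Q_T[c]\boxtimes\BPS^{(c)}_{\mathrm L_{\tor}Y}.
\]
For $c=0$ there is an isomorphism as in \eqref{eq-kinjo}.
\end{corollary}

\begin{proof}
For the first claim we argue as in \cite[Proposition 4.2]{Kin25}. At a closed point $x=(y,g)$, the automorphisms $g$ and $z\in T$ are central in $G_x$ and extend to all deformations of $x$. If the stalk is non-zero, Proposition~\ref{prop-support} shows that they generate an algebraic group of dimension at most $c$. Then a positive power of $g$ lies in the image of $T$, so $x$ lies in the image of $\alpha$.

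Since $\Gamma(\mathrm BT,\CO)=\CC$, a closed form on $\mathrm BT\times\Y$ relative to $\mathrm BT$ is determined by its restriction to $\Y$. So the action preserves the relative symplectic form. By transgression, the automorphism $(z,x)\mapsto(z,zx)$ of $T\times\CL\Y$ preserves the symplectic form and the standard orientation relative to $T$. It changes the exact structure by an element of $\HH^0\DR(T\times\CL\Y/T)$. This element is locally a function on $T$ and is nilpotent, so it is zero.

This has two consequences. First, $\Q_T\boxtimes\varphi_{\CL\Y}$ is invariant under the automorphism, so it suffices to prove the formula over $1\in T$. Second, the translates of $\CL_n\Y$ form a family of Lagrangians over $(T,1)$ with potential $0$. It is effective, because $(zg)^n=z^n$ and $\mathrm{Lie}(T)\to\mathrm{Lie}(G_y)$ is injective. Now apply Lemma~\ref{lem-circle} and Theorem~\ref{thm-B}, with $V_0=\Q[c]$.

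Let $c=0$. The locus of non-zero stalks is constructible and lies in the countable directed union of the closed sets $\mathrm L_nY$. Locally it therefore lies in one of them. By Theorem~\ref{thm-A}, each connected component of $\mathrm L_{\tor}Y$ meets the support in an open and closed subset, and \eqref{eq-kinjo} follows.
\end{proof}

\begin{corollary}\label{cor-seifert}
Let $M$ be a Seifert-fibred $3$-manifold as above, and let $G$ be semisimple. Then $\mathcal{L}\mathrm{oc}_G(N_n)$ is canonically $0$-shifted symplectic and is Lagrangian in $\mathcal{L}\mathrm{oc}_G(M)$. For sufficiently divisible $n$,
\[
 \BPS^{(0)}_{\mathrm{Loc}_G(M)}\cong\bar\iota_{n,*}\BPS^{(0)}_{\mathrm{Loc}_G(N_n)}.
\]
\end{corollary}

\begin{proof}
The first two assertions are part of Lemma~\ref{lem-circle}. That lemma and Theorem~\ref{thm-A} give the isomorphism near $\mathrm{Loc}_G(N_n)$, for every $n$. For sufficiently divisible $n$, the left hand side is supported on $\mathrm{Loc}_G(N_n)$ by \cite[Corollary 6.3]{Kin25}.
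\end{proof}

\section{Applications to K3 fibrations}

We end with an application in which the potential is not zero. Let $Z$ be a smooth polarized projective threefold with a nowhere vanishing $3$-form $\Omega$ and a morphism to a smooth curve. Suppose that the fibre $S$ over a point $0$ is a smooth K3 surface. Let $B$ be an affine neighbourhood of $0$ over which the family $Z_B\to B$ is smooth, and let $b$ be a local coordinate at $0$.

Let $\CM_Z\to M_Z$ be the derived stack of Gieseker semistable sheaves on $Z$ with its good moduli space. We give $\CM_Z$ the $(-1)$-shifted symplectic structure of \cite{BD} and any orientation. For a Mukai vector $v$, let $\CM_S(v)\to M_S(v)$ be the corresponding $0$-shifted symplectic stack of semistable sheaves on $S$.

Let $L$ be the line bundle on $S$ with $c_1(L)=c_1(v)$. The relative Picard scheme of $Z_B\to B$ is unramified over $B$. Near $L$ it is either \'etale over $B$ or isomorphic to $\mathrm{Spec}\,\CC[b]/(b^m)$. In the second case we say that $c_1(v)$ has finite \emph{Noether--Lefschetz multiplicity} $m$.

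\begin{theorem}\label{thm-K3}
Pushforward makes $\CM_S(v)$ a closed Lagrangian in $\CM_Z$. If $c_1(v)$ has finite Noether--Lefschetz multiplicity $m$, then on a neighbourhood of $M_S(v)$ in $M_Z$,
\[
 \BPS^{(1)}_{M_Z}\cong\bar\iota_*\bigl(\BPS^{(1)}_{M_S(v),\oo}\bigr)^{\oplus m}.
\]
\end{theorem}

We first construct the family. Write $\mathcal{C}oh$ for derived stacks of coherent sheaves. For a single divisor, Lagrangian structures of the following kind appear in \cite{KPS}.

\begin{lemma}\label{lem-K3}
Pushforward defines a closed immersion $\mathcal{C}oh(Z_B/B)\to\mathcal{C}oh(Z)\times B$ which is Lagrangian relative to $B$. Its Kodaira--Spencer map is fibrewise injective.
\end{lemma}

\begin{proof}
On classical truncations, the image consists of the sheaves annihilated by the ideal of the graph $Z_B\subset Z\times B$. This is a closed condition. For a non-zero sheaf on $S$, the trivial first order deformation is not annihilated by $b-\varepsilon$. This gives the injectivity.

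Recall the construction of the form in \cite{BD}. A family of sheaves over a derived affine scheme $U$ is the kernel of a functor $\mathsf{Perf}(Z)\to\mathsf{Perf}(U)$. The closed $2$-form on $U$ is the weight two part of the image of the negative cyclic class $\Omega\in\mathrm{HC}^-_3(Z)$. Now let $U$ lie over $B$, and let the family be pushed forward from $Z_B\times_BU$. By the projection formula, the map to relative negative cyclic homology factors as
\[
 \mathrm{HC}^-(Z)\to\mathrm{HC}^-(Z_B/B)\to\mathrm{HC}^-(U/B).
\]
As $Z_B\to B$ has relative dimension two, $\mathrm{HC}^-_j(Z_B/B)=0$ for $j\ge3$. The image of $\Omega$ in the middle term therefore has a unique null-homotopy. This defines a relative isotropic structure.

Non-degeneracy can be checked on fibres, say on $S$. By the main theorem of \cite{BD}, it suffices to show that the null-homotopy is a relative Calabi--Yau structure on $\mathsf{Perf}(Z)\to\mathsf{Perf}(S)$. Consider the fibre sequence of kernels on $S\times S$,
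\[
 \Delta_*N_{S/Z}^\vee[1]\to\CO_{S\times_ZS}\to\Delta_*\CO_S,
\]
in which the fibre product is derived. The null-homotopy gives a morphism to this sequence from its bimodule dual shifted by $3$, and the condition is that this morphism be invertible. The shifted dual sequence has outer terms $\Delta_*K_S^{-1}[1]$ and $\Delta_*(N_{S/Z}\otimes K_S^{-1})$. So both sequences are the truncation sequences of their middle terms. The map of middle terms is invertible because $\Omega$ vanishes nowhere. Hence the outer maps are invertible too.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-K3}]
The first assertion follows from Lemma~\ref{lem-K3}. Let $\kappa$ be the class of \S\ref{ss-families} for the family in that lemma. Over an infinitesimal neighbourhood of $0\in B$, relative de Rham cohomology is obtained from that of the central fibre by extension of scalars. So $\kappa$ assigns to each sheaf $\CF$ on $S$ a power series $h_\CF\in b\,\CC[[b]]$, which depends only on the connected component of $\CF$ in $\mathcal{C}oh(S)$.

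Negative cyclic homology takes direct sums of functors to sums of maps. Hence the form and its null-homotopy are additive under direct sums, and by uniqueness so is the exact structure. This gives $h_{\CF\oplus\CF'}=h_\CF+h_{\CF'}$. Since every extension degenerates to the split one, $h_\CF$ depends additively on $[\CF]\in K_0(S)$.

Suppose that $\CF$ extends to a flat family over an \'etale neighbourhood of $0$. Then $h_\CF$ is the Taylor series of the pullback of $\kappa$ to this neighbourhood. That pullback is a nilpotent function on a smooth curve, so $h_\CF=0$. This applies to $\CO_S$ and to the structure sheaves of points. For $\CF$ with Mukai vector $v$, the difference $[\CF]-[L]$ is an integral combination of these classes. Therefore $h_\CF=h_L$.

Let $\Y_B$ be the union of the connected components of the relative stack of semistable sheaves which meet $\CM_S(v)$. Its determinant map lands in the component $\mathrm{Spec}\,\CC[b]/(b^m)$ of the Picard scheme. So $\Y_B\to B$ factors through the formal completion at $0$, its central fibre is $\CM_S(v)$, and $\kappa=h_L$ on $\Y_B$. Choose a formal coordinate in which $h_L$ is a monomial or zero, and use it to regard $\Y_B$ as a stack over $\A^1$. This changes neither the relative cotangent complex nor the relative de Rham complex. We obtain an effective family of Lagrangians in $\CM_Z$ over $\A^1$ with potential $h_L$.

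To find the order of $h_L$, apply the same construction to the Mukai vector of $L$, and use Proposition~\ref{prop-chart} at the stable sheaf $L$. We have $\mathrm{Ext}^1_S(L,L)=0$ and $\mathrm{Ext}^2_S(L,L)=\CC$, so $W=E=0$. Near $L$ the relative moduli stack is thus $\{h_L'=0\}\times\mathrm B\Gm$. By the definition of $m$, the derivative $h_L'$ has order $m$. Hence $h_L$ has order $m+1$ and $V_{h_L}\cong\Q^m$. The theorem now follows from Theorem~\ref{thm-B}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHR} J.~Alper, J.~Hall and D.~Rydh, \emph{A Luna \'etale slice theorem for algebraic stacks}, Ann. of Math. 191 (2020).

\bibitem{Bei} A.~Beilinson, \emph{On the derived category of perverse sheaves}, Lecture Notes in Math. 1289, Springer, 1987.

\bibitem{BBBBJ} O.~Ben-Bassat, C.~Brav, V.~Bussi and D.~Joyce, \emph{A `Darboux theorem' for shifted symplectic structures on derived Artin stacks, with applications}, Geom. Topol. 19 (2015).

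\bibitem{Bha} B.~Bhatt, \emph{Completions and derived de Rham cohomology}, arXiv:1207.6193.

\bibitem{BD} C.~Brav and T.~Dyckerhoff, \emph{Relative Calabi--Yau structures II: shifted Lagrangians in the moduli of objects}, Selecta Math. 27 (2021).

\bibitem{BDIKP} C.~Bu, B.~Davison, A.~Ib\'a\~nez N\'u\~nez, T.~Kinjo and T.~P\u adurariu, \emph{Cohomology of symmetric stacks}, arXiv:2502.04253.

\bibitem{Cal} D.~Calaque, \emph{Lagrangian structures on mapping stacks and semi-classical TFTs}, Contemp. Math. 643 (2015).

\bibitem{CS} D.~Calaque and P.~Safronov, \emph{Shifted cotangent bundles, symplectic groupoids and deformation to the normal cone}, arXiv:2407.08622.

\bibitem{CJ} L.~Charles and L.~Jeffrey, \emph{Torsion and symplectic volume in Seifert manifolds}, arXiv:1511.00114.

\bibitem{DP} B.~Davison and T.~P\u adurariu, \emph{Deformed dimensional reduction}, Geom. Topol. 26 (2022).

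\bibitem{GS} A.~Gholampour and A.~Sheshmani, \emph{Donaldson--Thomas invariants of $2$-dimensional sheaves inside threefolds and modular forms}, Adv. Math. 326 (2018).

\bibitem{Hek} J.~Hekking, \emph{Graded algebras, projective spectra and blow-ups in derived algebraic geometry}, arXiv:2106.01270.

\bibitem{HJ} L.~Hennecart and S.~Jindal, \emph{Degenerations of CoHAs of $2$-Calabi--Yau categories}, arXiv:2602.18102.

\bibitem{Joy} D.~Joyce, \emph{A classical model for derived critical loci}, J. Differential Geom. 101 (2015).

\bibitem{JS} D.~Joyce and P.~Safronov, \emph{A Lagrangian neighbourhood theorem for shifted symplectic derived schemes}, arXiv:1506.04024.

\bibitem{KS} M.~Kashiwara and P.~Schapira, \emph{Sheaves on manifolds}, Springer, 1990.

\bibitem{KPS} L.~Katzarkov, P.~Pandit and T.~Spaide, \emph{Calabi--Yau structures, spherical functors, and shifted symplectic structures}, Adv. Math. 392 (2021).

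\bibitem{Kau} \v S.~Kaubrys, \emph{Exponential map in DT theory}, arXiv:2511.16261.

\bibitem{KKPS} A.~A.~Khan, T.~Kinjo, H.~Park and P.~Safronov, \emph{Perverse pullbacks}, arXiv:2510.16563.

\bibitem{Kin24} T.~Kinjo, \emph{Decomposition theorem for good moduli morphisms}, arXiv:2407.06160.

\bibitem{Kin25} T.~Kinjo, \emph{Multiplicative dimensional reduction}, arXiv:2511.16342.

\bibitem{Mas01} D.~B.~Massey, \emph{The Sebastiani--Thom isomorphism in the derived category}, Compositio Math. 125 (2001).

\bibitem{Mas04} D.~B.~Massey, \emph{Singularities and enriched cycles}, Pacific J. Math. 215 (2004); arXiv:math/0208090.

\bibitem{Mas16} D.~B.~Massey, \emph{Natural commuting of vanishing cycles and the Verdier dual}, Pacific J. Math. 284 (2016).

\bibitem{MP} D.~Maulik and R.~Pandharipande, \emph{Gromov--Witten theory and Noether--Lefschetz theory}, Clay Math. Proc. 18 (2013).

\bibitem{NS} F.~Naef and P.~Safronov, \emph{Torsion volume forms}, arXiv:2308.08369.

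\bibitem{PTVV} T.~Pantev, B.~To\"en, M.~Vaqui\'e and G.~Vezzosi, \emph{Shifted symplectic structures}, Publ. Math. IH\'ES 117 (2013).

\bibitem{Par} H.~Park, \emph{Shifted symplectic pushforwards}, arXiv:2406.19192.

\end{thebibliography}

\end{document}
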